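\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\let\scr=\mathcal
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\A{\mathbb A}\def\P{\mathbb P}\def\V{\mathbb V}
\def\1{\mathbf 1}\def\s{\mathrm S}\def\SH{\mathrm{SH}}\def\Sm{\mathrm{Sm}}
\def\fix{\mathrm{fix}}\def\mov{\mathrm{mov}}\def\id{\mathrm{id}}
\def\minus{\smallsetminus}\def\git{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\Mod}{Mod}

\title{Smith theory, purity, and duality in equivariant motivic homotopy theory}
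\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linearly reductive group $G$, we construct geometric fixed point functors from motivic $G$-spectra to ordinary motivic spectra, one for each smooth family of affine homogeneous spaces. We show that they are jointly conservative and that they commute with the six operations. As a consequence, absolute purity for the equivariant motivic sphere spectrum is equivalent to absolute purity for the ordinary one. It therefore holds integrally in equal characteristic and rationally in mixed characteristic. We also prove the finiteness theorem and Grothendieck--Verdier duality for motivic $G$-spectra, over regular excellent bases of characteristic zero and, after inverting $p$, over perfect fields of characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to add absolute purity, constructibility, and duality to the formalism of six operations in equivariant motivic homotopy theory. Hoyois \cite{Hoyois} attached to a scheme $X$ with an action of a tame group $G$ an $\infty$-category $\SH^G(X)$ of genuine motivic $G$-spectra, and he constructed the six operations on these $\infty$-categories. Khan and Ravi \cite{KR} extended the construction to scalloped stacks. In \cite[\S1.2]{Hoyois}, three parts of Grothendieck's formalism are singled out as missing: constructibility, dualizing objects, and absolute purity. Hoyois expected the first two to follow from equivariant resolution of singularities where that is available, and he regarded the third as out of reach.

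For schemes without a group action, the following is known. Absolute purity, conjectured by D\'eglise \cite{Deglise}, holds for the sphere spectrum in equal characteristic and for its rationalization in general \cite{DFJK}. Constructibility and duality go back to Ayoub \cite{Ayoub} and Cisinski--D\'eglise \cite{CD}. Over a field of characteristic $p$ they hold after inverting $p$ \cite{BD,EK}. We shall not adapt the proofs of these results one at a time. Instead we prove a general theorem that transports statements about the six operations from schemes to $G$-schemes.

\subsection{Geometric fixed points}

A map of genuine $G$-spectra in topology is an equivalence if it induces equivalences on geometric $H$-fixed points for all closed subgroups $H$ \cite{LMS}. In algebraic geometry one has to take into account that a homogeneous space need not have a rational point. We therefore replace subgroups by orbits.

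Fix a noetherian base $B$ and a smooth affine linearly reductive group $G$ over $B$; the precise hypotheses are in \S\ref{sub:notation}. A \emph{family of orbits} is an affine $G$-scheme $O$ such that $[O/G]$ is a gerbe over $\bar O=O\git G$. For a $G$-scheme $X$, the equivariant maps from the fibers of $O\to\bar O$ to $X$ form an $\bar O$-scheme $X^O$. When $O=G/H$, this is the fixed locus $X^H$.

\begin{theorem}[Theorems~\ref{thm:commute} and~\ref{thm:conservative}]\label{thm:intro-smith}
For every family of orbits $O$ that is smooth over $B$ and every $G$-scheme $X$, there is a colimit-preserving symmetric monoidal functor
\[
\Phi^O\colon \SH^G(X)\to\SH(X^O),\qquad \Sigma^\infty U_+\mapsto\Sigma^\infty U^O_+ .
\]
These functors have the following properties.
\begin{enumerate}
\item \textnormal{(Six operations)} $\Phi^O$ commutes with $f^*$, $f_*$, $f_!$, and $f^!$ for every $G$-morphism $f$, and with $\Hom(A,-)$ for every compact object $A$.
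\item \textnormal{(Conservativity)} If $\Phi^OE=0$ for all such $O$, then $E=0$.
\end{enumerate}
\end{theorem}

Here $X$ may be singular, its stabilizers may be infinite or nonreductive, and $f$ need be neither smooth nor proper. For finite groups, motivic geometric fixed points were constructed and studied by Gepner--Heller \cite{GH} and Bachmann \cite{Bachmann}. Assertion (1) is a motivic counterpart of Treumann's Smith theory for constructible sheaves \cite{Treumann}. It is also related to the concentration theorems of \cite{Thomason,AKLPR}.

\subsection{Purity, constructibility, and duality}

Absolute purity for $E\in\SH^G(B)$ asserts that deformation to the normal bundle induces an equivalence $i^!E_X\simeq\Sigma^{-\scr N_i}E_Z$ for every closed immersion $i\colon Z\hookrightarrow X$ of regular $G$-schemes (Definition~\ref{def:pure}).

\begin{theorem}[Theorem~\ref{thm:purity} and Corollary~\ref{cor:purity}]\label{thm:intro-purity}
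A motivic $G$-spectrum $E\in\SH^G(B)$ is absolutely pure if and only if all the ordinary motivic spectra $\Phi^OE$ are. In particular:
\begin{enumerate}
\item the equivariant sphere spectrum is absolutely pure if and only if the ordinary sphere spectrum over $B$ is;
\item it is absolutely pure if $B$ is a scheme over a field;
\item its rationalization is absolutely pure for every $B$.
\end{enumerate}
\end{theorem}

We call the compact objects of $\SH^G(X)$ \emph{constructible}. For $\pi\colon X\to B$, we put $D_X=\Hom(-,\pi^!\1)$.

\begin{theorem}[Theorem~\ref{thm:duality}]\label{thm:intro-duality}
Suppose that $B$ is a regular excellent $\Q$-scheme, or that $B$ is the spectrum of a perfect field of characteristic $p>0$ and that $p$ is inverted in $\SH^G$.
\begin{enumerate}
\item \textnormal{(Finiteness)} The six operations preserve constructible objects.
\item \textnormal{(Duality)} The map $A\to D_XD_XA$ is an equivalence for every constructible $A$. On constructible objects, $D$ exchanges $f^*$ with $f^!$ and $f_*$ with $f_!$.
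\end{enumerate}
\end{theorem}

In characteristic zero one may take $G=\mathrm{GL}_n$. By a theorem of Gross \cite{Gross}, the formalism is then complete for all algebraic stacks of finite type over $B$ that have affine stabilizers and the resolution property.

These results fall short of the strongest conceivable ones in two respects. We do not prove absolute purity for the integral sphere spectrum in mixed characteristic; we only show that the equivariant conjecture is equivalent to D\'eglise's. Nor do we prove duality in characteristic $p$ without inverting $p$. Both difficulties are present already for the trivial group. See \cite{ASS} for a recent discussion of the role of resolution of singularities at the prime $p$.

\subsection{Outline of the proofs}

Over a family of orbits, every equivariant vector bundle has a fixed part and a moving part. We show that $\Phi^O$ is the pullback to $O$ followed by the localization that inverts the Euler classes of the moving bundles (Theorem~\ref{thm:localization}). This idea comes from topology. Such a localization is the tensor product with a colimit of dualizable objects, and so it commutes with any operation that is linear over dualizable objects and preserves colimits.

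The pullback to $O$ commutes with $f_*$ and $f^!$ when $O$ is smooth over $B$. On the other hand, an induction on stabilizers detects a nonzero object on a family of orbits that may be singular and may lie in a single fiber over $B$. The two are reconciled by Proposition~\ref{prop:slice}, which constructs the largest family of orbits through a given closed orbit. It implies that every family embeds locally in a smooth one. It also implies that $X^O$ is regular whenever $X$ is, and this is the geometric input for Theorem~\ref{thm:intro-purity}. The construction is close to Luna's stratification and to the loci of maximal stabilizers of Edidin and Rydh \cite{ER}.

In characteristic zero, Theorem~\ref{thm:intro-duality} follows from Theorem~\ref{thm:intro-purity} and resolution of singularities by the method of \cite{Ayoub,CD}. In characteristic $p$, we use Theorem~\ref{thm:intro-smith} to transport the K\"unneth formula of Jin and Yang \cite{JY}. We then deduce duality by the formal argument of Lu--Zheng \cite{LZ} and Heyer--Mann \cite{HM}. No equivariant alterations are needed.

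\subsection{Further consequences}

Theorem~\ref{thm:intro-smith} also shows that dualizability, invertibility, and tensor nilpotence can be tested on geometric fixed points. It moreover gives an equivariant form of the topological invariance of $\SH[1/p]$ proved in \cite{EK}. See \S\ref{sub:consequences}.

\subsection{Notation and terminology}\label{sub:notation}

Throughout, $B$ is an affine noetherian scheme of finite Krull dimension, $G$ is a smooth affine linearly reductive group scheme over $B$, and $B$ has the $G$-resolution property. Nisnevich-locally on a finite-dimensional noetherian base, every smooth affine tame group is of this kind. Quotients by groups such as $\mu_p$ are covered by inducing the action to a torus.

A \emph{$G$-scheme} is a $G$-quasi-projective $B$-scheme. A \emph{$G$-bundle} is a locally free $G$-module of finite rank. We write $\V(\scr E)=\Spec\Sym\scr E$, $\s^{\scr E}$ for the associated sphere, $\Gamma^G$ for invariant global sections, and $E_X$ for the pullback of a spectrum $E$ to $X$. Besides the six operations \cite[Theorem 6.18]{Hoyois}, we use the following facts from \cite{Hoyois}.
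\begin{itemize}
\item Every $G$-scheme admits a $G$-affine bundle with affine total space (Jouanolou's trick, Proposition 2.20). Every affine $G$-morphism is a closed immersion followed by a vector bundle (Lemma 2.12).
\item On an affine scheme with a $G$-action, the $G$-bundles are projective generators of the category of quasi-coherent $G$-modules (Lemmas 2.10 and 2.17).
\item $\SH^G(X)$ is generated by the compact objects $\s^{-\scr E}\otimes\Sigma^\infty U_+$, with $U$ affine and smooth over $X$. The functors $f_*$ and $f^!$ preserve colimits (Proposition 6.4 and Corollary 6.19).
\item Pullback to the strata of a finite invariant stratification is conservative (Proposition 6.23).
\end{itemize}

\section{The geometry of orbits}

\subsection{Families of orbits}

For an affine $G$-scheme $Y$, let $Y\git G=\Spec\Gamma^G(\scr O_Y)$. We recall its basic properties \cite[\S4]{Alper}. It is noetherian. The functor $\Gamma^G$ is exact, commutes with base change over $Y\git G$, and takes coherent $G$-modules to finite modules. Closed invariant subsets of $Y$ have closed images in $Y\git G$, and disjoint ones have disjoint images. Finally, $Y\git G$ is of finite type over $B$: its ring of functions is a quotient of a noetherian graded ring $\Gamma^G(\Sym\scr E)$ with $\scr O(B)$ in degree zero.

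\begin{definition}
A \emph{family of orbits} is an affine $G$-scheme $O$ such that $O\to\bar O=O\git G$ is flat and the action map $G\times_BO\to O\times_{\bar O}O$ is faithfully flat. It is \emph{smooth} if $O$ is smooth over $B$.
\end{definition}

In other words, $[O/G]$ is a gerbe over $\bar O$. The geometric fibers of $O\to\bar O$ are homogeneous spaces, so this map is smooth and surjective. For an $\bar O$-scheme $T$, we write $O_T=O\times_{\bar O}T$. The invariant subschemes of $O_T$ are exactly the preimages of the subschemes of $T$.

Locally on $\bar O$ for the smooth topology, we have $O=G/H$ for a flat subgroup $H$. This subgroup is linearly reductive because $\Gamma^G$ is exact. It follows that, for a $G$-bundle $\scr E$ on $O$, the module $\Gamma^G(\scr E)$ is locally free and its pullback to $O$ is a subbundle $\scr E^\fix\subset\scr E$. By projectivity,
\[
\scr E=\scr E^\fix\oplus\scr E^\mov .
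\]
We call $\scr E$ \emph{moving} if $\scr E^\fix=0$. If $\bar O$ is connected, this can be tested on a single fiber. The $G$-bundles on a fiber form a semisimple category, so the dual of a moving bundle is moving. In particular, every equivariant map from a moving bundle to $\scr O$ is zero.

\subsection{Fixed loci}

Fix a family of orbits $O$. For a $G$-scheme $X$ over $O$, let $\phi(X)$ be the functor that sends an $\bar O$-scheme $T$ to the set of $G$-morphisms $O_T\to X$ over $O$. Put $X^\fix=\phi(X)\times_{\bar O}O$.

\begin{lemma}\label{lem:fixed}\leavevmode
\begin{enumerate}
\item $\phi(X)$ is a quasi-projective $\bar O$-scheme, and the evaluation $X^\fix\to X$ is a closed immersion. A geometric point of $X$ lies in $X^\fix$ if and only if it has the same stabilizer as its image in $O$.
\item $\phi(O_T)=T$. The functor $\phi$ preserves finite limits, proper morphisms, and closed immersions together with their open complements.
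\item If $X$ is affine, there is a moving bundle $\scr E$ on $O$ and a $G$-morphism $X\to\V(\scr E)$ over $O$ whose zero locus is $X^\fix$.
\item $\phi$ preserves smooth morphisms, \'etale morphisms, vector bundles, and affine bundles.
\item If $U\to X$ is smooth and $X=X^\fix$, then the normal bundle of $U^\fix$ in $U$ has no fixed points outside the zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $X=\P(\scr E)$ for a $G$-bundle $\scr E$ on $O$. The algebra $\scr A=\End^G(\scr E)$ is finite locally free over $\bar O$ with semisimple geometric fibers, so it is separable. For $T$ affine, the invariant subbundles of $\scr E|O_T$ are direct summands. They therefore correspond to the right ideals of $\scr A_T$ generated by an idempotent. By separability, these are the right ideals that are subbundles. Thus $\phi(X)$ is a closed subscheme of a finite sum of Grassmannians.

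A $G$-morphism out of $O_T$ is determined by its value on a section, and the only condition on this value is that it be fixed by the stabilizer of the section. This gives the description of the points of $X^\fix$. It also shows that $X^\fix\to X$ is a proper monomorphism, hence a closed immersion. In general, choose an immersion $X\hookrightarrow\P(\scr E)$. Then $X\cap\P(\scr E)^\fix$ is invariant, so it is the preimage of a subscheme of $\phi(\P(\scr E))$. This subscheme represents $\phi(X)$.

(2) This follows from the definition, from (1), and from descent along $O\to\bar O$.

(3) Embed $X$ as a closed subscheme of a vector bundle $\V(\scr F)$ over $O$. Since $\V(\scr F)^\fix=\V(\scr F^\fix)$, we can take $\scr E=\scr F^\mov$.

(4) Let $U\to X$ be smooth and let $T\subset T'$ be a square-zero thickening of affine $\bar O$-schemes. Suppose given compatible $G$-morphisms $O_T\to U$ and $O_{T'}\to X$. The lifts $O_{T'}\to U$ form an equivariant torsor under a quasi-coherent $G$-module on $O_T$. As $\Gamma^G$ is exact, there is an equivariant lift, and it is unique if $U\to X$ is \'etale. If $V\to X$ is a vector bundle, then $\phi(V)$ is the vector bundle on $\phi(X)$ whose pullback is the fixed part of $V|X^\fix$. A $V$-torsor has an invariant section over $O_T$ for $T$ affine, so $\phi$ takes it to a $\phi(V)$-torsor.

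(5) By the definition of $\phi$, the tangent bundle of $U^\fix$ over $X$ is the fixed part of the restriction of the tangent bundle of $U$. The normal bundle is therefore the moving part.
\end{proof}

\subsection{The largest family through an orbit}

\begin{proposition}\label{prop:slice}
Let $Y$ be an affine $G$-scheme and $P\subset Y$ an invariant closed subscheme that is a family of orbits. Let $y\in\bar P\subset Y\git G$, and let $R$ be the henselization of $Y\git G$ at $y$. Then there is an invariant closed subscheme $Y^\flat\subset Y_R$ with the following properties.
\begin{enumerate}
\item $Y^\flat$ is a family of orbits over a quotient $R^\flat$ of $R$, with closed fiber $P_y$.
\item $Y^\flat$ contains $P_R$.
\item If $Y$ is regular, so is $R^\flat$.
\item Near every point of $P_y$, the subscheme $Y^\flat$ is cut out by functions whose differentials are linearly independent in the fiber of $\Omega_{Y/B}$.
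\end{enumerate}
\end{proposition}

\begin{proof}
We regard $Y_R$ as a $G$-scheme over the base $R$. Every nonempty closed invariant subset of $Y_R$ meets $P_y$, so Nakayama's lemma holds along $P_y$ for coherent $G$-modules.

Every $G$-bundle on $P_y$ lifts to $Y_R$. Indeed, it is a quotient, hence a summand, of the restriction of a $G$-bundle $\scr E$ on $Y_R$. The map $\End^G(\scr E)\to\End^G(\scr E|P_y)$ is a surjection of finite algebras over a henselian local ring, so idempotents lift along it.

Let $\scr J$ be the ideal of $P_y$ in $Y_R$. The coherent $G$-module $\scr J/\scr J^2$ on $P_y$ is locally free by homogeneity. Lift its moving part to a $G$-bundle $\scr N$ on $Y_R$. By projectivity, the map $\scr N\to\scr J/\scr J^2$ lifts to a map $\scr N\to\scr J$. Let $Y^\flat$ be its zero locus and let $R^\flat=\Gamma^G(\scr O_{Y^\flat})$.

(1) The fixed part of $\scr J/\scr J^2$ is generated by invariant sections, and these lift to $\Gamma^G(\scr J)$. By Nakayama's lemma, the ideal of $P_y$ in $Y^\flat$ is generated by invariant functions. So $P_y$ is the scheme-theoretic closed fiber of $Y^\flat\to\Spec R^\flat$.

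To prove flatness, let $\scr F$ be a $G$-bundle on $Y^\flat$. Lifting a basis of $\Gamma^G(\scr F|P_y)$ gives a subbundle $\scr O^n\subset\scr F$. Its quotient $\scr F'$ satisfies
\[
\Gamma^G(\scr F')\otimes_{R^\flat}\kappa(y)=\Gamma^G(\scr F'|P_y)=0 .
\]
Since $\Gamma^G(\scr F')$ is finite, it vanishes, and $\Gamma^G(\scr F)$ is free. Hence the functor
\[
M\mapsto\Gamma^G(\scr F\otimes_{R^\flat}M)=\Gamma^G(\scr F)\otimes_{R^\flat}M
\]
on $R^\flat$-modules is exact. The functors $\Gamma^G(\scr F\otimes-)$ are exact and jointly conservative on quasi-coherent $G$-modules, so $Y^\flat$ is flat over $R^\flat$.

The action map $G\times_BY^\flat\to Y^\flat\times_{R^\flat}Y^\flat$ is a $G\times G$-equivariant map of flat $R^\flat$-schemes, and both sides have ring of invariants $R^\flat$. It is faithfully flat on the closed fiber. By the fiberwise criterion of flatness, its nonflat locus is a closed invariant subset missing the closed fiber, so it is empty. The image of the action map is then open, and its complement is empty for the same reason.

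(2) The bundle $\scr N|P_R$ is moving, since this holds on the closed fiber. So its map to $\scr O_{P_R}$ vanishes.

(3) Both $Y_R$ and $P_y$ are regular. At a point of $P_y$, a basis of $\scr N$ thus maps to part of a regular system of parameters. The local ring of $Y^\flat$ at this point is therefore regular, and it is faithfully flat over $R^\flat$.

(4) The kernel of $d\colon\scr J/\scr J^2\to\Omega_{Y/B}|P_y$ is an equivariant quotient of the first homology of the cotangent complex $L_{P_y/B}$. Since $P_y$ is smooth over $\kappa(y)$, this homology is pulled back from $\kappa(y)$. So the kernel lies in the fixed part, and $d$ is injective on the moving part. Its cokernel is locally free by homogeneity.
\end{proof}

\begin{corollary}\label{cor:embed}
Let $P$ be a family of orbits. Nisnevich-locally on $\bar P$, there is an equivariant closed immersion of $P$ into a smooth family of orbits.
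\end{corollary}

\begin{proof}
Embed $P$ in a $G$-vector bundle $Y$ over $B$, and apply Proposition~\ref{prop:slice} at a point $y\in\bar P$. By \cite[\S8 and 11.2.6]{EGA}, the subscheme $Y^\flat$ descends to an invariant closed subscheme $O\subset Y_U$, where $U$ is an affine Nisnevich neighborhood of $y$ in $Y\git G$. We can choose $U$ so that $O$ is a family of orbits containing $P_U$. By (4) and the Jacobian criterion, $O$ is smooth over $B$ along $P_y$. It remains to shrink $U$ so as to avoid the image of the nonsmooth locus, which is closed and misses $y$.
\end{proof}

For diagonalizable groups, the next statement is due to Thomason \cite{Thomason}.

\begin{corollary}\label{cor:regular}
Let $O$ be a family of orbits and $X$ a regular $G$-scheme over $O$. Then $\phi(X)$ is regular.
\end{corollary}

\begin{proof}
By Jouanolou's trick and Lemma~\ref{lem:fixed}~(4), we may assume that $X$ is affine. Apply Proposition~\ref{prop:slice} to $P=X^\fix\subset X$ and a point $y\in\phi(X)$. Let $X\to\V(\scr E)$ be as in Lemma~\ref{lem:fixed}~(3). The pullback of $\scr E$ to the family of orbits $X^\flat$ is moving, since it is so on $P_y$. Thus $X^\flat$ maps to the zero section, that is, $X^\flat\subset P_R$. It follows that $X^\flat=P_R$, so the regular ring $R^\flat$ is the henselization of $\phi(X)$ at $y$.
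\end{proof}

For a closed subscheme $Z\subset X$ with ideal $\scr I$, let $D_ZX=\Spec\scr O_X[t,t^{-1}\scr I]$ be the deformation to the normal cone. It contains $Z\times\A^1$, and its fibers over $t=1$ and $t=0$ are $X$ and $N_ZX$.

\begin{corollary}\label{cor:deformation}
Let $Z\hookrightarrow X$ be a closed immersion of regular $G$-schemes over a family of orbits. Then the canonical map $D_{\phi(Z)}\phi(X)\to\phi(D_ZX)$ is an isomorphism.
\end{corollary}

\begin{proof}
Since $Z^\fix=Z\cap X^\fix$, there is a closed immersion $D_{Z^\fix}X^\fix\hookrightarrow D_ZX$. The map in question is obtained from it by applying $\phi$. It is thus a closed immersion, and it is an isomorphism where $t\neq0$. The scheme $D_ZX$ is regular, hence so is $\phi(D_ZX)$. It therefore suffices to show that no connected component of $\phi(D_ZX)$ is contained in the fiber $t=0$. This fiber is $\phi(N_ZX)$, a vector bundle over $\phi(Z)$. So every connected component that meets it contains a line of $\phi(Z)\times\A^1$.
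\end{proof}

\section{Geometric fixed points}

\subsection{Inverting Euler classes}

Let $O$ be a family of orbits and $X$ a $G$-scheme over $O$. We use the universal property of $\SH^G(X)$ given by its construction in \cite[\S6.1]{Hoyois}. Colimit-preserving symmetric monoidal functors from $\SH^G(X)$ to a stable presentably symmetric monoidal $\infty$-category correspond to those symmetric monoidal functors out of $\Sm^G_X$ that are Nisnevich excisive, invert $G$-affine bundles, and make the spheres invertible.

By Lemma~\ref{lem:fixed}, the functor $U\mapsto\Sigma^\infty\phi(U)_+$ has these properties. It thus extends to a functor
\[
\phi\colon\SH^G(X)\to\SH(\phi(X)).
\]
This functor is natural for pullbacks in $X$. It also commutes with $f_\sharp$ for $f$ smooth, as one sees on generators.

For a moving bundle $\scr E$ on $O$, let
\[
C_{\scr E}=\Sigma^\infty(\V(\scr E)\minus0)_+\simeq\fib(\1\to\s^{\scr E}).
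\]
This is a dualizable object of $\SH^G(O)$. Let $\scr R\subset\SH^G(O)$ be the localizing subcategory generated by the dualizable objects, all of which are compact. Finite localization in $\scr R$ \cite[Theorem 3.3.3]{HPS} provides a cofiber sequence
\[
F\to\1\to L
\]
in $\scr R$. Here $F$ belongs to the localizing ideal generated by the $C_{\scr E}$, and $L\otimes C_{\scr E}=0$ for every moving $\scr E$. So $L$ is an idempotent algebra, and $E\in\SH^G(X)$ is an $L$-module if and only if $C_{\scr E}\otimes E=0$ for every moving $\scr E$.

\begin{lemma}\label{lem:nofixed}
If $X^\fix$ is empty, then $L_X=0$.
\end{lemma}

\begin{proof}
By Jouanolou's trick and homotopy invariance, we may assume that $X$ is affine. Lemma~\ref{lem:fixed}~(3) then gives a map $X\to\V(\scr E)\minus0$ with $\scr E$ moving. The map $\1\to\s^{\scr E}$ is therefore null on $X$. As it becomes an equivalence after tensoring with $L$, we have $L_X=0$.
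\end{proof}

\begin{theorem}\label{thm:localization}
The functor $\phi$ factors through $L\otimes-$, and it induces an equivalence
\[
\Mod_L(\SH^G(X))\simeq\SH(\phi(X)).
\]
\end{theorem}

\begin{proof}
The functor $\phi$ kills every $C_{\scr E}$, hence $F$, and this gives the factorization. By gluing and Lemma~\ref{lem:nofixed}, restriction to $X^\fix$ is an equivalence on $L$-modules. So we may assume that $X=X^\fix$.

The functor $\Sm_{\phi(X)}\to\Sm^G_X$, $T\mapsto O_T$, induces a colimit-preserving symmetric monoidal functor
\[
\psi\colon\SH(\phi(X))\to\Mod_L(\SH^G(X)),\qquad \Sigma^\infty T_+\mapsto L\otimes\Sigma^\infty(O_T)_+ .
\]
We have $\phi\psi\simeq\id$ because $\phi(O_T)=T$. The inclusion $U^\fix\subset U$ is a natural transformation between product-preserving endofunctors of $\Sm^G_X$. By the universal property, it induces an equivalence $\psi\phi\simeq L\otimes-$ provided that
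\[
L\otimes\Sigma^\infty U^\fix_+\to L\otimes\Sigma^\infty U_+
\]
is an equivalence for every $U\in\Sm^G_X$.

To check this, let $N$ be the normal bundle of $U^\fix$ in $U$. By the purity theorem for smooth pairs \cite[Theorem 3.23]{Hoyois}, the composite
\[
U^\fix_+\to U_+\to \frac U{U\minus U^\fix}\simeq\frac N{N\minus0}
\]
is induced by the zero section. Neither $U\minus U^\fix$ nor $N\minus0$ has fixed points, by Lemma~\ref{lem:fixed}. So $L$ annihilates their suspension spectra, by Lemma~\ref{lem:nofixed} and the projection formula. Hence the second arrow and the composite become equivalences after tensoring with $L$, and so does the first arrow.
\end{proof}

\subsection{Compatibility with the six operations}

\begin{proposition}\label{prop:commute}
Let $O$ be a family of orbits, $f\colon Y\to X$ a $G$-morphism over $O$, and $A\in\SH^G(X)$ a compact object. There are equivalences
\[
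\phi f_*\simeq\phi(f)_*\phi,\qquad \phi f_!\simeq\phi(f)_!\phi,\qquad \phi f^!\simeq\phi(f)^!\phi,\qquad \phi\Hom(A,-)\simeq\Hom(\phi A,\phi(-)).
\]
The first and the last are the exchange transformations, and the third is the mate of the second.
\end{proposition}

\begin{proof}
Let $Q\dashv R$ be one of the adjunctions $f^*\dashv f_*$, $f_!\dashv f^!$, or $A\otimes-\dashv\Hom(A,-)$, and let $\bar Q\dashv\bar R$ be its counterpart on fixed loci. In each case $R$ preserves colimits; in the third case this is because compact objects are stable under tensor products.

Since $Q$ is $\SH^G(O)$-linear, there is a projection map $M\otimes RE\to R(M\otimes E)$ for $M\in\SH^G(O)$. It is an equivalence when $M$ is dualizable, hence for all $M\in\scr R$. Taking $M=L$ and using Theorem~\ref{thm:localization}, we see that $R$ preserves the kernel of $\phi$.

Suppose given an equivalence $\phi Q\simeq\bar Q\phi$. Let $\iota$ be the right adjoint of $\phi$, which is fully faithful by Theorem~\ref{thm:localization}. Then $R\iota\simeq\iota\bar R$, and the exchange map is
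\[
\phi RE\to\phi R\iota\phi E\simeq\bar R\phi E .
\]
It is an equivalence because the fiber of $E\to\iota\phi E$ lies in the kernel of $\phi$.

This settles the cases of $f_*$ and $\Hom(A,-)$. Now write $f=qj$ with $j$ an open immersion and $q$ proper. Then $\phi(f)=\phi(q)\phi(j)$ is a factorization of the same kind. So $\phi$ commutes with $f_!\simeq q_*j_\sharp$, and the previous paragraph applies to $f^!$.
\end{proof}

\begin{definition}
Let $O$ be a smooth family of orbits and $X$ a $G$-scheme. Put $X^O=\phi(X\times_BO)$. The \emph{geometric fixed points} of $E\in\SH^G(X)$ along $O$ are
\[
\Phi^OE=\phi(E_{X\times_BO})\in\SH(X^O).
\]
\end{definition}

\begin{theorem}\label{thm:commute}
The functor $\Phi^O$ is symmetric monoidal and preserves colimits. It commutes with $f^*$, $f_*$, $f_!$, and $f^!$ for every $G$-morphism $f$, and with $\Hom(A,-)$ for every compact $A$.
\end{theorem}

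\begin{proof}
Pullback along the smooth morphism $O\to B$ has all these properties \cite[\S6.2]{Hoyois}. So does $\phi$, by Proposition~\ref{prop:commute}.
\end{proof}

\subsection{Conservativity}

For an algebraic group $H$ over an algebraically closed field, let $m(H)$ be the sum of the multiplicities of its irreducible components. Put $\mu(H)=(\dim H,m(H))$, and order such pairs lexicographically. Since $H$ has no embedded points, $\mu(H')<\mu(H)$ for every proper closed subgroup scheme $H'$.

On a $G$-scheme $Y$, the value of $\mu$ on geometric stabilizers is an invariant constructible function \cite[\S9.2 and \S9.8]{EGA}. For $Y$ nonempty, we write $\mu(Y)$ for its maximum.

\begin{proposition}\label{prop:detect}
Let $E\in\SH^G(X)$ be nonzero. Then there is a family of orbits $P$ and a $G$-morphism $P\to X$ such that $\phi(E_P)\in\SH(\bar P)$ is nonzero, where $\phi$ is formed relative to $P$.
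\end{proposition}

\begin{proof}
Among the $G$-schemes $Y$ over $X$ with $E_Y\neq0$, choose one for which $\mu(Y)$ is minimal. By Jouanolou's trick we may take $Y$ affine, since stabilizers can only shrink.

Choose an invariant stratification of $Y$ such that, on each stratum $S$, the function $\mu$ is constant and $[S/G]$ is a gerbe over an algebraic space $\bar S$ \cite[Tag 06RC]{Stacks}. If $\mu(S)<\mu(Y)$, then $E_S=0$ by minimality. If $\mu(S)=\mu(Y)$, the geometric fibers of $S\to\bar S$ are orbits of minimal dimension in geometric fibers of $Y\to B$. They are thus closed, hence affine. Affineness spreads out from generic fibers. After refining the stratification by noetherian induction, we may therefore assume that both $S$ and $\bar S$ are affine for all these strata, which are then families of orbits.

Let $P$ be a stratum with $E_P\neq0$. For a moving bundle $\scr E$ on $P$, every point of $\V(\scr E)\minus0$ has a strictly smaller stabilizer than its image in $P$. By minimality, $E$ vanishes on $\V(\scr E)\minus0$, and so $C_{\scr E}\otimes E_P=0$. Thus $E_P$ is a nonzero $L$-module, and $\phi(E_P)\neq0$ by Theorem~\ref{thm:localization}.
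\end{proof}

\begin{theorem}\label{thm:conservative}
Let $E\in\SH^G(X)$ be nonzero.
\begin{enumerate}
\item There is a smooth family of orbits $O$ with $\Phi^OE\neq0$.
\item If $B$ is the spectrum of a perfect field, we can choose $O$ so that $\bar O$ is integral and $\Phi^OE$ is nonzero on the generic fiber of $X^O\to\bar O$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P\to X$ be as in Proposition~\ref{prop:detect}.

(1) By Nisnevich separation and Corollary~\ref{cor:embed}, we may assume that $P$ is a closed subscheme of a smooth family of orbits $O$. Then $P=O_{\bar P}$, so the functors $\phi$ relative to $P$ and to $O$ agree on $\SH^G(P)$. The map $P\to X\times_BO$ induces a map $\bar P\to X^O$, and the pullback of $\Phi^OE$ along it is $\phi(E_P)\neq0$.

(2) Pullback to the residue fields of a finite-dimensional noetherian scheme is conservative on $\SH$ \cite[Proposition B.3]{BH}. So $\phi(E_P)$ is nonzero at some point $b\in\bar P$. Let $T$ be a smooth dense affine open subscheme of the reduced closure of $b$. Then $O=P_T$ is a smooth family of orbits. The map $O\to X$ defines a section of $X^O\to T$, and the pullback of $\Phi^OE$ along this section is nonzero at the generic point $b$.
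\end{proof}

\subsection{First consequences}\label{sub:consequences}

\begin{corollary}
Let $X$ be a $G$-scheme, and let $O$ range over the smooth families of orbits.
\begin{enumerate}
\item A compact object $A\in\SH^G(X)$ is dualizable, respectively invertible, if and only if every $\Phi^OA$ is.
\item A map $u\colon\1\to E$ in $\SH^G(X)$ is tensor nilpotent if and only if every $\Phi^Ou$ is.
\item Suppose that $B$ has characteristic $p$. Let $f\colon Y\to X$ be a $G$-equivariant universal homeomorphism that induces isomorphisms on the stabilizer group schemes of geometric points. Then $f^*\colon\SH^G(X)[1/p]\to\SH^G(Y)[1/p]$ is an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorems~\ref{thm:commute} and~\ref{thm:conservative} to the maps from $\Hom(A,\1)\otimes A$ to $\Hom(A,A)$ and to $\1$. For (2), note that $u$ is tensor nilpotent if and only if the colimit of $\1\to E\to E^{\otimes2}\to\dotsb$ vanishes, because $\1$ is compact.

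For (3), each $f^O$ is finite and bijective on geometric points, so it is a universal homeomorphism. Pullback along a universal homeomorphism of $\mathbb F_p$-schemes is an equivalence on $\SH[1/p]$ \cite[Theorem 2.1.1]{EK}. Hence every $\Phi^O$ inverts the unit and the counit of the adjunction $f^*\dashv f_*$ on $\SH^G[1/p]$.
\end{proof}

\section{Absolute purity}

Let $E\in\SH^G(B)$ and let $X$ be a $G$-scheme. Given a $G$-morphism $f\colon X'\to X$ and an invariant closed subscheme $Z'\subset X'$ with open complement $j$, put
\[
\Gamma_E(X',Z')=\fib\bigl(f_*E_{X'}\to(fj)_*E_{X'\minus Z'}\bigr)\in\SH^G(X).
\]
This is contravariant in the pair $(X',Z')$. For a closed immersion $i\colon Z\hookrightarrow X$ of regular $G$-schemes, restriction to $t=1$ and $t=0$ gives maps
\begin{equation}\label{eqn:zigzag}
\Gamma_E(X,Z)\longleftarrow\Gamma_E(D_ZX,Z\times\A^1)\longrightarrow\Gamma_E(N_ZX,Z).
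\end{equation}
By gluing, the left-hand term is $i_*i^!E_X$ and the right-hand term is $i_*\Sigma^{-\scr N_i}E_Z$. The following definition is modeled on \cite[\S1.3]{Deglise}.

\begin{definition}\label{def:pure}
The spectrum $E$ is \emph{absolutely pure} if both maps in \eqref{eqn:zigzag} are equivalences for every closed immersion of regular $G$-schemes.
\end{definition}

In that case $i^!E_X\simeq\Sigma^{-\scr N_i}E_Z$. Taking $G$ trivial, we obtain the notion of an absolutely pure object of $\SH(B)$.

\begin{theorem}\label{thm:purity}
An object $E\in\SH^G(B)$ is absolutely pure if and only if $\Phi^OE\in\SH(\bar O)$ is absolutely pure for every smooth family of orbits $O$.
\end{theorem}

\begin{proof}
Let $O$ be a smooth family of orbits and let $Z\hookrightarrow X$ be a closed immersion of regular $G$-schemes over $O$. Then $\phi(Z)\hookrightarrow\phi(X)$ is a closed immersion of regular schemes, by Corollary~\ref{cor:regular}. The diagram \eqref{eqn:zigzag} is built from pullbacks, pushforwards, and units of adjunction. By Proposition~\ref{prop:commute} and Corollary~\ref{cor:deformation}, the functor $\phi$ takes it to the corresponding diagram for $\Phi^OE$ and the pair $(\phi(X),\phi(Z))$.

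Suppose that $E$ is absolutely pure. Every closed immersion $T'\hookrightarrow T$ of regular quasi-projective $\bar O$-schemes is the image under $\phi$ of the closed immersion $O_{T'}\hookrightarrow O_T$ of regular $G$-schemes. So $\Phi^OE$ is absolutely pure.

Conversely, suppose that every $\Phi^OE$ is absolutely pure, and let $Z\hookrightarrow X$ be any closed immersion of regular $G$-schemes. Smooth base change along $O\to B$ preserves regularity and commutes with the formation of \eqref{eqn:zigzag}. So every $\Phi^O$ inverts both maps in \eqref{eqn:zigzag}, and they are equivalences by Theorem~\ref{thm:conservative}.
\end{proof}

For a subring $\Lambda\subset\Q$, let $\1_\Lambda$ be the corresponding localization of the sphere spectrum.

\begin{corollary}\label{cor:purity}
The object $\1_\Lambda\in\SH^G(B)$ is absolutely pure if and only if $\1_\Lambda\in\SH(B)$ is. This is the case if $B$ is a scheme over a field or if $\Lambda=\Q$. When it holds, $M\otimes\1_\Lambda$ is absolutely pure for every $M$ in the localizing subcategory of $\SH^G(B)$ generated by the dualizable objects.
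\end{corollary}

\begin{proof}
We have $\Phi^O\1_\Lambda=\1_\Lambda$, every $\bar O$ is affine of finite type over $B$, and $B$ is itself a smooth family of orbits. So the first assertion follows from Theorem~\ref{thm:purity}.

For the second, we use the following result of \cite{DFJK} (for equal characteristic, see its Appendix C). For a closed immersion $i$ of regular finite-dimensional noetherian schemes, the purity transformation $\Sigma^{-\scr N_i}\1_\Lambda\to i^!\1_\Lambda$ of \cite{DJK} is an equivalence if the schemes are defined over a field or if $\Lambda=\Q$. This transformation is compatible with Tor-independent base change. Applied to the three regular pairs in \eqref{eqn:zigzag}, it identifies both maps with restrictions from $Z\times\A^1$ to $Z$. These are equivalences by homotopy invariance.

The last assertion holds because $E\mapsto\Gamma_E$ preserves colimits and commutes with tensoring by dualizable objects.
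\end{proof}

\section{Constructibility and duality}

In this section we are in one of the following two situations:
\begin{itemize}
\item[(A)] $B$ is a regular excellent $\Q$-scheme;
\item[(B)] $B$ is the spectrum of a perfect field of characteristic $p>0$.
\end{itemize}
In case (B), we write $\SH^G$ and $\SH$ for their localizations away from $p$. For $\pi\colon X\to B$, put $\omega_X=\pi^!\1$ and $D=D_X=\Hom(-,\omega_X)$.

\begin{theorem}\label{thm:duality}
Let $X$ be a $G$-scheme and $A\in\SH^G(X)$ a compact object. Then $DA$ is compact and the map $A\to DDA$ is an equivalence. Moreover, the six operations preserve compact objects, and on compact objects $D$ exchanges $f^*$ with $f^!$ and $f_*$ with $f_!$.
\end{theorem}

The second sentence of the conclusion follows from the first. Indeed, tensor products of compact objects are compact, and $f^*$ and $f_!$ preserve compact objects because their right adjoints preserve colimits. The projection formulas give $Df_!\simeq f_*D$ and $Df^*\simeq f^!D$. On compact objects, biduality then yields
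\[
f_*\simeq Df_!D,\qquad f^!\simeq Df^*D,\qquad \Hom(A,A')\simeq D(A\otimes DA').
\]
We prove the first sentence separately in the two cases.

\subsection{Characteristic zero}

\begin{lemma}\label{lem:generators}
In case \textnormal{(A)}, the compact objects of $\SH^G(X)$ form the thick subcategory generated by the objects $q_*M$, where $q\colon Y\to X$ is proper, $Y$ is regular, and $M\in\SH^G(Y)$ is invertible.
\end{lemma}

\begin{proof}
Let $\scr T$ be this thick subcategory. It consists of compact objects, and it is stable under tensoring with invertible objects.

We first show, by induction on $\dim Y$, that $q_*\1\in\scr T$ for every proper $G$-morphism $q\colon Y\to X$. By gluing we may assume that $Y$ is reduced. By Temkin's theorem \cite[Theorem 1.2.1]{Temkin}, a reduced noetherian quasi-excellent $\Q$-scheme is desingularized by a sequence of blowups that is functorial for regular morphisms and has centers over the singular locus. Since $G$ is smooth, the centers are invariant. We obtain a regular $G$-scheme $Y'$ and a proper $G$-morphism $Y'\to Y$ that is an isomorphism outside a nowhere dense invariant closed subscheme $Z$, with nowhere dense preimage $Z'$. By cdh descent \cite[Corollary 6.25]{Hoyois}, $q_*\1$ is a finite limit of the pushforwards of $\1$ from $Y'$, $Z$, and $Z'$. So it lies in $\scr T$.

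By compactification and gluing, it follows that $f_!\1\in\scr T$ for every $G$-morphism $f$ with target $X$.

Now let $U$ be affine and smooth over $X$. Choose a closed immersion $U\hookrightarrow\V(\scr F)$, with $\scr F$ a $G$-bundle on $X$, and let $f\colon U'\to X$ be the total space of its normal bundle. Exact sequences of $G$-bundles on $U'$ split, so $\Omega_{U'/X}\simeq f^*\scr F$. Hence
\[
\Sigma^\infty U_+\simeq\Sigma^\infty U'_+\simeq\s^{\scr F}\otimes f_!\1
\]
lies in $\scr T$. Thus $\scr T$ contains a set of compact generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality} in case \textnormal{(A)}]
It suffices to treat $A=q_*M$ as in Lemma~\ref{lem:generators}. The regular $G$-scheme $Y$ is closed in a $G$-scheme that is smooth over $B$, hence regular. By Corollary~\ref{cor:purity}, $\omega_Y$ is therefore invertible. So $D_YM=M^{-1}\otimes\omega_Y$ is invertible and $M\to D_YD_YM$ is an equivalence. Since $q$ is proper, we have $D_Xq_*\simeq q_*D_Y$, compatibly with the biduality maps. The theorem follows.
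\end{proof}

\subsection{Positive characteristic}

We write $\boxtimes$ for the external tensor product over $B$.

\begin{proposition}[K\"unneth formula]\label{prop:kunneth}
In case \textnormal{(B)}, let $f\colon Y\to X$ be a $G$-morphism and $Z$ a $G$-scheme. For all $A\in\SH^G(Y)$ and $C\in\SH^G(Z)$, the canonical map
\[
f_*A\boxtimes C\to(f\times\id_Z)_*(A\boxtimes C)
\]
is an equivalence.
\end{proposition}

\begin{proof}
For the trivial group, the statement holds over every field of characteristic $p$, perfect or not, once $p$ is inverted. This is \cite[Theorem 2.4.6]{JY} for constructible objects, and it extends to all objects by passing to colimits.

Let $K$ be the cofiber of our map, and let $O$ be a smooth family of orbits with $\bar O$ integral. We have $(X\times Z)^O=X^O\times_{\bar O}Z^O$. By Theorem~\ref{thm:commute}, $\Phi^OK$ is the cofiber of the analogous map for $f^O$, $\Phi^OA$, and $\Phi^OC$, with external products taken over $\bar O$. Pushforwards commute with restriction to the generic point of $\bar O$, by smooth base change and continuity \cite[Proposition 4.3.14]{CD}. The result of \cite{JY} over the function field of $\bar O$ thus shows that $\Phi^OK$ vanishes on the generic fiber. By Theorem~\ref{thm:conservative}~(2), $K=0$.
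\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality} in case \textnormal{(B)}]
We first draw two formal consequences from Proposition~\ref{prop:kunneth}, as in \cite[\S2]{JY}. For $A$ compact and $A'$, $C$ arbitrary, the canonical maps
\begin{gather*}
f^!A'\boxtimes C\to(f\times\id)^!(A'\boxtimes C),\\
\Hom(A,A')\boxtimes C\to\Hom(\pi_1^*A,A'\boxtimes C)
\end{gather*}
are equivalences, where $\pi_1$ and $\pi_2$ denote the projections from a product.

For the first map, factor $f$ as a closed immersion followed by a smooth morphism. For a smooth morphism, $f^!$ is a twist of $f^*$. For a closed immersion, the claim follows from gluing and from Proposition~\ref{prop:kunneth} for the open complement. For the second map, it suffices to take $A=q_\sharp\1$ with $q$ smooth. Then $\Hom(A,-)\simeq q_*q^*$, and the proposition applies again.

Combining the two, we find that
\begin{equation}\label{eqn:suave}
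DA\boxtimes C\to\Hom(\pi_1^*A,\pi_2^!C)
\end{equation}
is an equivalence in $\SH^G(X\times X)$ for every compact $A$ and every $C\in\SH^G(X)$.

We now use a general fact about formalisms of six operations \cite[\S4.4]{HM}, which originates in \cite{LZ}. If \eqref{eqn:suave} is an equivalence for $C=A$, then $A\to DDA$ is an equivalence, and \eqref{eqn:suave} is an equivalence for all $C$ when $A$ is replaced by $DA$. This fact applies to $\SH^G$: the base change and projection formulas for open immersions and proper morphisms in \cite[\S6.1]{Hoyois} are the hypotheses of \cite[Proposition 3.3.3]{HM}.

It remains to show that $DA$ is compact. Let $\delta$ be the diagonal of $X$.Applying $\delta^!$ to \eqref{eqn:suave} for $DA$ gives
\[
\Hom(DA,C)\simeq\delta^!(A\boxtimes C).
\]
The right-hand side preserves colimits in $C$, and $\1\in\SH^G(X)$ is compact. So $DA$ is compact.
\end{proof}

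\end{document}
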